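\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\rad}{\mathrm{rad}}
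\newcommand{\red}{\mathrm{red}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}
\title[Calabi functional and log canonical models]{The infimum of the Calabi functional\protect\\by penalization and log canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Donaldson's formula for the infimum of the Calabi functional on a K-unstable polarized manifold. Metrics of nearly minimal Calabi energy come from minimizing the sum of the K-energy, a distance function, and a convex integral of the scalar curvature. Nearly optimal test configurations come from log canonical models. The proof uses no continuity path, degree theory, or special Fujita approximation.
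\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Calabi \cite{Cal82} proposed to single out a metric in a K\"ahler class by minimizing the $L^2$-norm of the scalar curvature. Donaldson \cite{Don05} showed that every destabilizing test configuration bounds this norm from below, and conjectured that these bounds together determine the infimum. The conjecture was recently proved by Hisamoto \cite{His26}. Our purpose is to give a simpler proof.

We first fix terminology. Let $X$ be a smooth complex projective variety of dimension $n\geq1$ with an ample line bundle $L$, and put $V:=L^n$. Choose a K\"ahler form $\omega_0\in c_1(L)$, write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and set
\begin{equation*}
 \cH:=\{\varphi\in C^\infty(X,\R):\omega_\varphi:=\omega_0+dd^c\varphi>0\},
 \qquad \MA(\varphi):=V^{-1}\omega_\varphi^n.
\end{equation*}
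The scalar curvature $S(\omega)$ is the trace of $\Ric(\omega)=-dd^c\log\omega^n$, and $\bar S$ is its average. With $s_\varphi:=S(\omega_\varphi)-\bar S$, the Calabi functional and the K-energy are given by
\begin{equation*}
 \Cal(\omega_\varphi):=\left[\int_Xs_\varphi^2\MA(\varphi)\right]^{\frac12},\qquad
 (d_\varphi M)h=-\int_Xs_\varphi h\MA(\varphi),\qquad M(0)=0.
\end{equation*}
A test configuration $(\cX,\cL)$ has a non-Archimedean K-energy $M^{\NA}(\cX,\cL)$ and a Duistermaat--Heckman probability measure, whose standard deviation is denoted by $\norm{(\cX,\cL)}_2$; see \cite{BHJ17}. One calls $(X,L)$ {\em K-unstable} when $M^{\NA}$ takes a negative value.

\begin{thm}[Hisamoto {\cite[Theorem 1.1]{His26}}]\label{thm:main}
If $(X,L)$ is K-unstable, then
\begin{equation}\label{eq:main}
 \inf_{\varphi\in\cH}\Cal(\omega_\varphi)
 =\sup_{(\cX,\cL)}\frac{-M^{\NA}(\cX,\cL)}{\norm{(\cX,\cL)}_2},
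\end{equation}
where $(\cX,\cL)$ ranges over the normal ample test configurations of non-zero norm.
\end{thm}

We review the earlier work. Sz\'ekelyhidi \cite{Sze08} treated toric manifolds, assuming that the Calabi flow exists for all time. Xia \cite{Xia21} proved a version of \eqref{eq:main} on the metric completion of $\cH$, with the metric slope of $M$ on the left and geodesic rays on the right. This left two problems: to return to smooth metrics, and to return to test configurations.

The first problem was solved by Hisamoto \cite{His26} and by Li--Wang \cite{LW26}. Zhang \cite{Zha26} then gave a more transparent argument, which works for every $L^q$-norm. In all three papers an auxiliary equation is solved by a degree argument. Zhang's version uses a continuity path, a one-sided a priori estimate, and a regularization of the geodesic velocity that depends continuously on the endpoint.

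For the second problem, \cite{His26} combines the approximation of rays by Darvas--Lu \cite{DL20}, the non-Archimedean Calabi--Yau theorem, a higher-moment estimate, and Trusiani's special Fujita approximation \cite{Tru26}. As noted there, a theorem of Darvas--Zhang \cite[Theorem 1.5]{DZ26} shortens this step. That theorem produces big models, so Trusiani's theorem is still needed to reach test configurations.

We treat both problems differently. For the first, we minimize
\begin{equation}\label{eq:intro}
 \int_X\Phi(s_\varphi)\MA(\varphi)+M(\varphi)+\beta\rho(\varphi)
\end{equation}
by the direct method. Here $\Phi$ is convex and $\rho$ is the distance from $0$ for a truncation of Mabuchi's $L^2$-metric. The first term supplies compactness. It also costs nothing, because it does not increase in the direction $\Phi'(s_\varphi)$. Varying a minimizer in this one direction gives $\Cal\leq\beta$.

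For the second, we use the envelopes $P(\phi+\e A_X)$ of Darvas--Zhang \cite{DZ25,DZ26}, where $A_X$ is the log discrepancy. We observe that after $\phi$ is multiplied by $1-c\e$, the corresponding divisor is the adjoint divisor of a klt pair. By Birkar--Cascini--Hacon--McKernan \cite{BCHM10}, the envelope is then already an ample test configuration. These test configurations lie above the ray that they approximate, so their $L^2$-norms converge by dominated convergence.

Besides standard pluripotential and linear elliptic theory, we quote three major results: the Chen--Cheng estimate for bounded scalar curvature \cite{CC21}, the existence of log canonical models \cite{BCHM10}, and Li's theorems on rays of finite slope \cite{Li22}. No result of \cite{His26,LW26,Zha26,Tru26,DZ26,Xia21} is used.

\medskip
\noindent{\bfseries Acknowledgments and AI disclosure.}
The description of the infimum as a threshold for coercivity is taken from Zhang \cite{Zha26}, and Section~\ref{sec:ray} adapts the construction of rays in \cite{Xia21,Zha26}. The sign in Lemma~\ref{lem:variation} is Calabi's computation \cite{Cal82} when $\Phi$ is quadratic; its use at a minimizer resembles the flow interchange method of \cite{MMS09}. The idea of controlling entropy by the energy of $P(\phi+\e A_X)$ is due to Darvas--Zhang, who trace this envelope to work of Xia. The use of the minimal model program to improve test configurations follows Li--Xu \cite{LX14}. This article was written by an AI system and has not been refereed.

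\section{Preliminaries on geodesics and non-Archimedean metrics}\label{sec:prelim}

\subsection{Energy functionals and Finsler distances}
We write $\norm{\cdot}_{r,\varphi}$ for the norm of $L^r(\MA(\varphi))$. The Monge--Amp\`ere energy $E$ is defined by $(d_\varphi E)h=\int_Xh\MA(\varphi)$ and $E(0)=0$. The entropy is
\begin{equation*}
 H(\varphi):=\int_X\log\frac{\omega_\varphi^n}{\omega_0^n}\MA(\varphi)\geq0.
\end{equation*}
By Chen's formula, $M-H$ is a linear combination of integrals of $\varphi$ against wedge products of $\omega_\varphi$, $\omega_0$ and $\Ric(\omega_0)$. In particular, $M$ extends continuously to K\"ahler potentials of class $C^2$.

Let $(\cE^1,d_1)$ be the completion of $\cH$ for the length metric of $\norm{\cdot}_{1,\varphi}$. A {\em weak geodesic} is a plurisubharmonic geodesic in $\cE^1$. It is pointwise convex in time.

\begin{prop}[{\cite{Dar15,BB17}, \cite[Theorem 1.2, Proposition 4.3, Corollary 4.8]{BDL17}}]\label{prop:E1}
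\noindent
\begin{itemize}
\item[$(1)$] Convergence in $d_1$ implies convergence in $L^1$ and convergence of $E$. The functions $M-H$ and $\sup_X$ are bounded on $d_1$-balls.
\item[$(2)$] $M$ extends to a lower semicontinuous function on $\cE^1$ which is convex along weak geodesics. The sets $\{u:d_1(0,u)\leq C,\ M(u)\leq C\}$ are compact.
\item[$(3)$] Weak geodesics have constant $d_1$-speed, and a $d_1$-limit of weak geodesics is a weak geodesic.
\end{itemize}
\end{prop}

For $a\geq1$ we consider Huber's weight and its Luxemburg norm:
\begin{equation*}
 \chi_a(y):=\begin{cases}y^2/2&(\abs y\leq a),\\ a\abs y-a^2/2&(\abs y>a),\end{cases}
\end{equation*}
\begin{equation*}
 N_{a,\varphi}(h):=\inf\left\{r>0:\int_X\chi_a(h/r)\MA(\varphi)\leq\frac12\right\}.
\end{equation*}
Jensen's inequality and the bound $\chi_a(y)\leq\min\{y^2/2,a\abs y\}$ give
\begin{equation}\label{eq:norms}
 \norm h_{1,\varphi}\leq N_{a,\varphi}(h)\leq\min\{\norm h_{2,\varphi},\,2a\norm h_{1,\varphi}\}.
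\end{equation}
Let $\rho_a(\varphi)$ be the infimum of the $N_a$-lengths of smooth paths in $\cH$ from $0$ to $\varphi$. Then $\rho_a\geq d_1(0,\cdot)$. Comparison with a linear segment shows
\begin{equation}\label{eq:lipschitz}
 \abs{\rho_a(\varphi+h)-\rho_a(\varphi)}\leq\int_0^1N_{a,\varphi+th}(h)dt\leq\sup_X\abs h.
\end{equation}
Hence $\rho_a$ and these inequalities extend by continuity to potentials of class $C^2$.

The weight $\chi_a$ is even and convex, with $\chi_a'(1)=1$ and $y\chi_a'(y)\leq2\chi_a(y)$. It therefore belongs to Darvas's class of normalized Young weights, and the first formula below applies. The second is the usual affineness of $E$.

\begin{prop}[Darvas {\cite[Theorem 1]{Dar15}}]\label{prop:darvas}
Let $u_t$, $0\leq t\leq T$, be the weak geodesic from $0$ to $u\in\cH$. Its initial velocity $\dot u_0$ is bounded, and
\begin{equation*}
 \rho_a(u)=T\,N_{a,0}(\dot u_0),\qquad E(u_t)=t\int_X\dot u_0\MA(0).
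\end{equation*}
\end{prop}

\subsection{Test configurations and their metrics}
We follow \cite{BHJ17,BJ22}. A {\em model} is a normal variety $\cX$ with a flat projective $\C^*$-equivariant map to $\C$, identified with $X\times\C^*$ over $\C^*$. A normal ample test configuration is a model with a linearized, relatively ample $\Q$-line bundle $\cL$ which extends $L$. Let $X^{\NA}$ be the Berkovich analytification of $X$ for the trivial absolute value. Each component $F$ of $\cX_0$ defines a divisorial valuation $v_F\in X^{\NA}$. We count the trivial valuation $v_{\triv}$ as divisorial.

Suppose that $\cX$ dominates $X\times\C$, and let a subscript $\cX$ denote pullback from $X$. A $\Q$-Cartier divisor $D$ supported on $\cX_0$ defines a continuous function $f_D$ on $X^{\NA}$, with $f_D(v_F)=\ord_F(D)/\ord_F(\cX_0)$. It is linear in $D$, unchanged by pullback, and nonnegative when $D$ is effective. The space $\cH^{\NA}$ consists of the functions $f_D$ for which $L_{\cX}+D$ is relatively semiample. Its elements correspond bijectively to normal ample test configurations. If $\psi$ corresponds to $(\cX,\cL)$, the probability measure $\MA^{\NA}(\psi)$ is supported on the points $v_F$ with $F\subset\cX_0$.

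Let $A_X\colon X^{\NA}\to[0,\infty]$ be the log discrepancy. It is finite at divisorial valuations and vanishes at $v_{\triv}$. If $\cX$ is smooth, dominates $X\times\C$, and $\cX_{0,\red}$ has simple normal crossings, then the divisor
\begin{equation*}
 K^{\log}:=K_{\cX/X\times\C}+\cX_{0,\red}-\cX_0
\end{equation*}
is effective and satisfies
\begin{equation}\label{eq:discrepancy}
 f_{K^{\log}}\leq A_X,\qquad f_{K^{\log}}(v_F)=A_X(v_F)\quad(F\subset\cX_0);
\end{equation}
see \cite[Section 4]{BHJ17} and \cite[Section 2.1]{Li22}. On the space $\cE^{1,\NA}$ of finite-energy metrics one has
\begin{equation}\label{eq:MNA}
 M^{\NA}=H^{\NA}+R^{\NA}+\bar SE^{\NA},\qquad H^{\NA}(\phi):=\int A_X\MA^{\NA}(\phi),
\end{equation}
where $E^{\NA}$ and $R^{\NA}$ are the Monge--Amp\`ere and Ricci energies. Both are finite.

\begin{prop}[Boucksom--Jonsson \cite{BJ22}; see also {\cite[Section 2.1]{Li22}}]\label{prop:NA}
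Let $\phi,\psi\in\cE^{1,\NA}$.
\begin{itemize}
\item[$(1)$] $\phi$ is the limit of a decreasing sequence in $\cH^{\NA}$. It is finite at divisorial valuations, integrable for $\MA^{\NA}(\psi)$, and $\sup\phi=\phi(v_{\triv})$.
\item[$(2)$] $\int(\psi-\phi)\MA^{\NA}(\psi)\leq E^{\NA}(\psi)-E^{\NA}(\phi)\leq\int(\psi-\phi)\MA^{\NA}(\phi)$.
\item[$(3)$] For $0\leq t\leq1$, we have $t\phi\in\cE^{1,\NA}$ and $\MA^{\NA}(t\phi)\geq t^n\MA^{\NA}(\phi)$.
\item[$(4)$] If $\psi_k\to\phi$ at every divisorial valuation and $E^{\NA}(\psi_k)\to E^{\NA}(\phi)$, then $R^{\NA}(\psi_k)\to R^{\NA}(\phi)$.
\end{itemize}
\end{prop}

\subsection{Geodesic rays and Donaldson's inequality}
A weak geodesic ray $\ell$ with $\ell_0=0$ defines a metric $\ell^{\NA}\in\cE^{1,\NA}$ through its Lelong numbers \cite[Section 6]{BBJ21}. Conversely, each $\psi\in\cH^{\NA}$ has an associated ray $\ell^\psi$ with $\ell_0^\psi=0$ and $(\ell^\psi)^{\NA}=\psi$. We put $M^{\rad}(\ell):=\lim_{t\to\infty}M(\ell_t)/t$.

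\begin{prop}\label{prop:rays}
Let $\ell$ be a weak geodesic ray in $\cE^1$ with $\ell_0=0$, and let $\psi\in\cH^{\NA}$.
\begin{itemize}
\item[$(1)$] {\rm(Li \cite[Theorems 1.2, 1.3, 1.7]{Li22})} If $M^{\rad}(\ell)<\infty$, then $E^{\NA}(\ell^{\NA})=E(\ell_1)$ and $M^{\NA}(\ell^{\NA})\leq M^{\rad}(\ell)$. Moreover, $M^{\rad}(\ell^\psi)=M^{\NA}(\psi)$.
\item[$(2)$] {\rm(Berman--Boucksom--Jonsson \cite[Theorem 6.6]{BBJ21})} If $\ell^{\NA}\leq\psi$, then $\ell_t\leq\ell_t^\psi$ for all $t$.
\item[$(3)$] {\rm(Hisamoto \cite[Theorem 1.1]{His16})} The Duistermaat--Heckman measure of $\psi$ is $(\dot\ell_0^\psi)_*\MA(0)$. Its mean is $E^{\NA}(\psi)$.
\end{itemize}
\end{prop}

These facts also give the known half of \eqref{eq:main} in our normalization. Let $\psi$ correspond to $(\cX,\cL)$. The slope inequality \cite[Lemma 3.3]{BDL20} reads
\begin{equation*}
 M(\ell_t^\psi)\geq-t\int_Xs_0\dot\ell_0^\psi\MA(0).
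\end{equation*}
Since $s_0$ has mean zero, Cauchy--Schwarz gives $-M^{\NA}(\psi)\leq\Cal(\omega_0)\norm{(\cX,\cL)}_2$. As the reference metric is arbitrary, we obtain Donaldson's inequality
\begin{equation}\label{eq:donaldson}
 -M^{\NA}(\cX,\cL)\leq\alpha\norm{(\cX,\cL)}_2,\qquad \alpha:=\inf_{\varphi\in\cH}\Cal(\omega_\varphi).
\end{equation}

\section{A penalized functional and the infimum of the Calabi functional}\label{sec:penalty}

The aim of this section is Theorem~\ref{thm:threshold}. The polarization plays no role here.

\subsection{Potentials with bounded scalar curvature}
Fix an integer $p>4n$ and set
\begin{equation*}
 \cW:=\{\varphi\in W^{4,p}(X,\R):\omega_\varphi>0\}.
\end{equation*}
The embedding $W^{4,p}\subset C^3$ is compact, and $\cH$ is dense in $\cW$. We can write
\begin{equation}\label{eq:quasilinear}
 s_\varphi=P_\varphi\varphi+R(\varphi).
\end{equation}
Here $P_\varphi$ is a linear operator with the principal symbol of $-\Delta_\varphi^2$, whose coefficients are smooth functions of the point and of $\omega_\varphi$. The term $R(\varphi)$ is a smooth function of the $3$-jet of $\varphi$. Thus $\varphi\mapsto s_\varphi$ is a $C^1$ map from $\cW$ to $L^p$, and it takes weakly convergent sequences in $\cW$ to weakly convergent sequences in $L^p$.

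We use one nonlinear estimate, due to Chen--Cheng \cite[Theorem 5.3]{CC21}:
\begin{quote}
{\em If $\varphi\in\cH$ satisfies $\sup_X\varphi=0$, $\abs{s_\varphi}\leq C$ and $H(\varphi)\leq C$, then $\norm\varphi_{W^{4,p}}\leq K$ and $\omega_\varphi\geq K^{-1}\omega_0$, with $K=K(C,p,\omega_0)$.}
\end{quote}
(For $n=1$ one may apply it to $X\times\mathbb P^1$.) Mollification extends it to $\cW$.

\begin{lem}\label{lem:CC}
For every $C$ there is $K$ such that each $\varphi\in\cW$ with $\abs{s_\varphi}\leq C$, $M(\varphi)\leq C$ and $d_1(0,\varphi)\leq C$ belongs to
\begin{equation*}
 U_K:=\{\varphi\in\cW:\norm\varphi_{C^3}<K,\ \omega_\varphi>K^{-1}\omega_0\}.
\end{equation*}
\end{lem}
\begin{proof}
For smooth $\varphi$, Proposition~\ref{prop:E1}(1) bounds $H(\varphi)$ and $\abs{\sup_X\varphi}$, so the Chen--Cheng estimate applies. It therefore suffices to approximate $\varphi$ in $C^3$ by smooth potentials $\varphi^\eta$ with $\abs{s_{\varphi^\eta}}\leq C+1$.

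Let $\{\zeta_i\}$ be a finite partition of unity subordinate to coordinate charts. Denote by $(\cdot)_\eta$ mollification at scale $\eta$ in the $i$-th chart, and put $\varphi^\eta:=\sum_i(\zeta_i\varphi)_\eta$. Then $\varphi^\eta\to\varphi$ in $C^3$, and
\begin{equation*}
 \norm{\varphi^\eta-\varphi}_{C^2}=O(\eta),\qquad\norm{\varphi^\eta}_{C^4}=O(\eta^{-2n/p}).
\end{equation*}
If $b$ is Lipschitz and $w\in L^p$, H\"older's inequality also gives $\sup\abs{bw_\eta-(bw)_\eta}=O(\eta^{1-2n/p})$. The coefficients of $P_\varphi$ are Lipschitz. Hence, uniformly on $X$,
\begin{equation*}
 s_{\varphi^\eta}=P_\varphi\varphi^\eta+R(\varphi)+o(1)
 =\sum_i\bigl(P_\varphi(\zeta_i\varphi)\bigr)_\eta+R(\varphi)+o(1).
\end{equation*}
By \eqref{eq:quasilinear}, the functions $P_\varphi(\zeta_i\varphi)-\zeta_is_\varphi$ are continuous and their sum is $-R(\varphi)$. It follows that $s_{\varphi^\eta}=\sum_i(\zeta_is_\varphi)_\eta+o(1)$, so $\abs{s_{\varphi^\eta}}\leq C+o(1)$.
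\end{proof}

\subsection{The first variation at a minimizer}
Let $\Phi\in C^2(\R)$ satisfy
\begin{equation}\label{eq:Phi}
 \Phi(0)=\Phi'(0)=0,\qquad\Phi''\geq1,\qquad\abs{\Phi'(x)}\leq C(1+\abs x^{p-1}).
\end{equation}

\begin{lem}\label{lem:variation}
Let $a\geq1$ and $\beta>0$. If $\varphi\in\cW$ is a local minimizer of
\begin{equation*}
 u\longmapsto\int_X\Phi(s_u)\MA(u)+M(u)+\beta\rho_a(u),
\end{equation*}
then $f:=\Phi'(s_\varphi)$ is of class $C^1$ and satisfies
\begin{equation*}
 \int_Xs_\varphi f\MA(\varphi)\leq\beta N_{a,\varphi}(f).
\end{equation*}
\end{lem}
\begin{proof}
In this proof $s$, $\Ric$, $\Delta=\tr_{\omega_\varphi}dd^c$ and inner products refer to $\omega_\varphi$, and integrals are taken against $\MA(\varphi)$. In a direction $h\in W^{4,p}$, the volume form varies by the factor $\Delta h$, and $s$ varies by $-\Delta^2h-\langle\Ric,dd^ch\rangle$. The derivative of $\int_X\Phi(s_u)\MA(u)$ is therefore $-Q(h)$, where
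\begin{equation*}
 Q(h):=\int\bigl(f\Delta^2h+f\langle\Ric,dd^ch\rangle-\Phi(s)\Delta h\bigr).
\end{equation*}
Minimality and \eqref{eq:lipschitz} give
\begin{equation}\label{eq:EL}
 Q(h)+\int sh\leq\beta N_{a,\varphi}(h)\qquad(h\in W^{4,p}).
\end{equation}
We shall show that $h=f$ is admissible and that $Q(f)\geq0$.

We begin with regularity. The coefficients of $\Delta$ belong to $W^{2,p}\subset C^1$. By linear elliptic theory, $1-\Delta$ is an isomorphism $W^{2,m}\to L^m$ and $W^{4,m}\to W^{2,m}$ for $1<m\leq p$. Applying \eqref{eq:EL} to $\pm h$ and using \eqref{eq:norms}, we get $\abs{Q(h)}\leq C\norm h_{L^{p/(p-1)}}$. Note also that $\Ric$ and $s$ belong to $L^p$, and that $0\leq\Phi(s)\leq sf$.

Suppose that $f\in L^{p/k}$ for an integer $1\leq k\leq p-1$. By \eqref{eq:Phi} this holds for $k=p-1$. Define $\sigma\in(1,\infty]$ by $1/\sigma=1-(k+1)/p$. H\"older's inequality yields
\begin{equation}\label{eq:bootstrap}
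 \abs{\int f(1-\Delta)^2h}\leq C\norm h_{W^{2,\sigma}}\qquad(h\in W^{4,p}).
\end{equation}
If $k\geq2$, put $1/m:=1-(k-1)/p=1/\sigma+2/p$. Since $2/p<1/n$, we have $W^{4,m}\subset W^{2,\sigma}$. Taking $h=(1-\Delta)^{-2}\zeta$ with $\zeta$ smooth, we obtain $\abs{\int f\zeta}\leq C\norm\zeta_{L^m}$. That is, $f\in L^{p/(k-1)}$. By induction we reach $k=1$.

Now take $h=(1-\Delta)^{-1}\zeta$ in \eqref{eq:bootstrap}, with $k=1$ and $\zeta\in W^{2,p}$. By duality there is $b\in L^{p/2}$ such that $\int f(1-\Delta)\zeta=\int b\zeta$ for all such $\zeta$. Since $1-\Delta$ is symmetric and surjective,
\begin{equation*}
 f=(1-\Delta)^{-1}b\in W^{2,p/2}\subset C^1.
\end{equation*}
As $\Phi''\geq1$, the function $s$ is of class $C^1$ as well.

We may now replace $\int f\Delta^2h$ by $\int\Delta f\Delta h$ in the definition of $Q$. Then \eqref{eq:EL} extends by density to $h\in W^{2,p/2}$. Integration by parts gives
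\begin{equation*}
 -\int\Phi(s)\Delta f=\int f\langle\nabla s,\nabla f\rangle=-\frac12\int s\Delta(f^2),
\end{equation*}
so that
\begin{equation*}
 Q(f)=\int\Bigl((\Delta f)^2+f\langle\Ric,dd^cf\rangle-\frac12s\Delta(f^2)\Bigr).
\end{equation*}
For any smooth potential and any smooth real function $f$, the right-hand side equals $\int\abs{\bar\partial\nabla^{1,0}f}^2\geq0$. This is the formula for the Lichnerowicz operator \cite[Section 4.1]{Sze14}. The right-hand side is also continuous in the pair $(\varphi,f)\in\cW\times W^{2,p/2}$. Hence $Q(f)\geq0$, and \eqref{eq:EL} with $h=f$ proves the lemma.
\end{proof}

\subsection{Existence of a minimizer}

\begin{thm}\label{thm:threshold}
If $M+\beta_0\rho_a$ is bounded below on $\cH$ for some $a\geq1$ and $\beta_0\geq0$, then $\inf_{\cH}\Cal\leq\beta_0$.
\end{thm}
\begin{proof}
Fix $\beta>\beta_0$ and put $G:=M+\beta\rho_a$. This functional is continuous for the $C^2$-topology, and $G\geq(\beta-\beta_0)\rho_a-C$ on $\cW$. Choose $B\geq\max\{2a\beta,\sup_X\abs{s_0}\}$. For integers $j\geq1$ define
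\begin{equation*}
 \Phi_j(x):=\frac{x^2}2+j(\abs x-B)_+^p,\qquad F_j(u):=\int_X\Phi_j(s_u)\MA(u)+G(u).
\end{equation*}
Each $\Phi_j$ satisfies \eqref{eq:Phi}, and $c_0:=F_j(0)$ is independent of $j$. On $\{G\leq c_0\}$, both $M$ and $d_1(0,\cdot)$ are bounded above. Lemma~\ref{lem:CC} thus provides $K$ such that
\begin{equation}\label{eq:interior}
 0\in\{u\in\cW:\abs{s_u}\leq B,\ G(u)\leq c_0\}\subset U_K.
\end{equation}

Let $\overline U_K$ be defined like $U_K$, with weak inequalities. If $u\in\overline U_K$ and $F_j(u)\leq c_0$, then
\begin{equation}\label{eq:penalty}
 G(u)\leq c_0,\qquad j\int_X(\abs{s_u}-B)_+^p\MA(u)\leq c_0-\inf G.
\end{equation}
On $\overline U_K$ the operator $P_u$ is uniformly elliptic with uniformly Lipschitz coefficients, and $R(u)$ is bounded. So \eqref{eq:quasilinear} and the linear $L^p$-estimate bound such $u$ in $W^{4,p}$, independently of $j$. Along a weakly convergent sequence, the potentials converge in $C^3$ and the scalar curvatures converge weakly in $L^p$. Since $\Phi_j$ is convex, $F_j$ is lower semicontinuous along such sequences. It therefore has a minimizer $\varphi_j$ on $\overline U_K$, with $F_j(\varphi_j)\leq c_0$.

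A subsequence of $\varphi_j$ converges weakly in $W^{4,p}$, and hence in $C^3$. By \eqref{eq:penalty} and lower semicontinuity, its limit satisfies $\abs s\leq B$ and $G\leq c_0$. The limit lies in $U_K$ by \eqref{eq:interior}. Thus $\varphi_j\in U_K$ for some $j$, and $\varphi:=\varphi_j$ is a local minimizer of $F_j$ on $\cW$.

We apply Lemma~\ref{lem:variation} to
\begin{equation*}
 f=s_\varphi+w,\qquad w:=jp(\abs{s_\varphi}-B)_+^{p-1}\sgn(s_\varphi).
\end{equation*}
Since $s_\varphi w\geq B\abs w$, the lemma and \eqref{eq:norms} give
\begin{equation*}
 \norm{s_\varphi}_{2,\varphi}^2+B\norm w_{1,\varphi}
 \leq\beta N_{a,\varphi}(s_\varphi+w)
 \leq\beta\norm{s_\varphi}_{2,\varphi}+2a\beta\norm w_{1,\varphi}.
\end{equation*}
As $B\geq2a\beta$, we conclude that $\norm{s_\varphi}_{2,\varphi}\leq\beta$. Approximating $\varphi$ in $W^{4,p}$ by smooth potentials shows $\inf_{\cH}\Cal\leq\beta$. Finally we let $\beta$ decrease to $\beta_0$.
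\end{proof}

\section{Construction of a destabilizing ray}\label{sec:ray}

We now remove the truncation by letting $a\to\infty$. The $L^2$-speed of the resulting ray is recorded by a function $g$.

\begin{prop}\label{prop:ray}
Suppose that $\alpha=\inf_{\cH}\Cal>0$. Then there are a weak geodesic ray $\ell$ in $\cE^1$ with $\ell_0=0$ and a function $g$ with $\norm g_{2,0}\leq1$ such that, for all $t\geq0$,
\begin{equation}\label{eq:ray}
 M(\ell_t)\leq-\alpha t,\qquad\ell_t\geq tg\ \text{ a.e.},\qquad E(\ell_t)=t\int_Xg\MA(0).
\end{equation}
\end{prop}
\begin{proof}
Take $0<\beta_j<\alpha$ with $\beta_j\to\alpha$. By Theorem~\ref{thm:threshold} with $a=j$, there is $u_j\in\cH$ such that
\begin{equation*}
 M(u_j)+\beta_jT_j\leq-j,\qquad T_j:=\rho_j(u_j).
\end{equation*}
Since $M$ is bounded below on $d_1$-balls, $T_j\geq d_1(0,u_j)\to\infty$. Let $u_{j,t}$, $0\leq t\leq T_j$, be the weak geodesic from $0$ to $u_j$, and let $g_j$ be its initial velocity. Proposition~\ref{prop:darvas} gives $N_{j,0}(g_j)=1$. Together with convexity, it also gives
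\begin{equation}\label{eq:segments}
 M(u_{j,t})\leq-\beta_jt,\qquad u_{j,t}\geq tg_j,\qquad E(u_{j,t})=t\int_Xg_j\MA(0).
\end{equation}

These segments are $1$-Lipschitz for $d_1$. By Proposition~\ref{prop:E1} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a weak geodesic ray $\ell$.

The inequality $\int_X\chi_j(g_j)\MA(0)\leq1/2$ implies
\begin{equation*}
 \int_{\{\abs{g_j}\leq j\}}g_j^2\MA(0)\leq1,\qquad\int_{\{\abs{g_j}>j\}}\abs{g_j}\MA(0)\leq\frac1j.
\end{equation*}
Along a further subsequence, $g_j$ therefore converges weakly in $L^1$ to a function $g$ with $\norm g_{2,0}\leq1$. Passing to the limit in \eqref{eq:segments} gives \eqref{eq:ray}.
\end{proof}

\section{Algebraic approximation by log canonical models}\label{sec:algebraic}

\subsection{Adding the log discrepancy to a test configuration}
We use the following case of \cite[Theorem 1.2]{BCHM10}.
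\begin{quote}
{\em Let $(\cX,\Theta)$ be a klt pair with rational coefficients, projective over $\C$, such that $K_{\cX}+\Theta$ is relatively big. Then it has a log canonical model $\cX\dashrightarrow\cX'$ over $\C$.}
\end{quote}
This means that $\cX'$ is normal and projective over $\C$, the map is birational and its inverse contracts no divisor, and the pushforward of $K_{\cX}+\Theta$ is $\Q$-Cartier and relatively ample. Moreover, on a common resolution, the pullback of $K_{\cX}+\Theta$ exceeds that of its pushforward by an effective divisor which is exceptional over $\cX'$. The variety $\cX'$ is the relative $\Proj$ of the section ring of a multiple of $K_{\cX}+\Theta$.

Fix an integer $c\geq1$ such that $cL-K_X$ is ample.

\begin{lem}\label{lem:lc}
Let $\phi\in\cH^{\NA}$, let $0<\e<1/c$ be rational, and put $f:=(1-c\e)\phi$. There is $\psi\in\cH^{\NA}$ such that
\begin{equation*}
 f\leq\psi\leq f+\e A_X,
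\end{equation*}
and $\psi=f+\e A_X$ on the support of $\MA^{\NA}(\psi)$.
\end{lem}
\begin{proof}
Write $\phi=f_D$ on a smooth model $\cX$ which dominates $X\times\C$ and whose central fiber has simple normal crossing support. Set
\begin{equation*}
 \Gamma:=(1-c\e)D+\e K^{\log},\qquad\cN:=L_{\cX}+\Gamma.
\end{equation*}
The divisor $\cX_0$ is principal and $K_{\C}$ is trivial, so
\begin{equation*}
 \e^{-1}\cN\sim_\Q K_{\cX}+\cX_{0,\red}+\cB,\qquad
 \cB:=(\e^{-1}-c)(L_{\cX}+D)+(cL-K_X)_{\cX}.
\end{equation*}
Both summands of $\cB$ are semiample, because the base is affine. Take a general $B\in\abs{m\cB}$ with $m$ large and divisible, and a small rational $\eta>0$. By Bertini's theorem,
\begin{equation*}
 \Theta:=\cX_{0,\red}-\eta\cX_0+m^{-1}B
\end{equation*}
has simple normal crossing support and coefficients in $(0,1)$. Thus $(\cX,\Theta)$ is klt. Also $K_{\cX}+\Theta\sim_\Q\e^{-1}\cN$ is relatively big, since $\cN$ restricts to $L$ on a general fiber.

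Let $\cX'$ be the log canonical model and $\cL'$ the pushforward of $\cN$. This pair is obtained from the section ring of a multiple of $\cN$. It is therefore $\C^*$-equivariant, although $\Theta$ need not be invariant. Over $\C^*$ the bundle $\cN$ is the pullback of the ample bundle $L$, so nothing changes there. Hence $(\cX',\cL')$ is a normal ample test configuration for $(X,L)$. Let $\psi$ be its metric.

Choose a smooth model $\cY$ with morphisms $\mu\colon\cY\to\cX$ and $\nu\colon\cY\to\cX'$. Then $\mu^*\cN=\nu^*\cL'+Z$, where $Z$ is effective and $\nu$-exceptional. By \eqref{eq:discrepancy},
\begin{equation*}
 \psi=f_\Gamma-f_Z\leq f+\e f_{K^{\log}}\leq f+\e A_X.
\end{equation*}
A component $F$ of $\cX'_0$ is the strict transform of a component of $\cX_0$, and its strict transform on $\cY$ does not occur in $Z$. Both inequalities are thus equalities at $v_F$. This proves the assertion on the support.

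Finally, $\psi-f=f_{Z'}$, where
\begin{equation*}
 Z':=\e\mu^*K^{\log}-Z\sim_\Q\nu^*\cL'-\mu^*\bigl(L_{\cX}+(1-c\e)D\bigr).
\end{equation*}
The bundle $L_{\cX}+(1-c\e)D$ is a convex combination of $L_{\cX}$ and $L_{\cX}+D$, so $-Z'$ is $\nu$-nef. Since $\nu_*Z'$ is effective, the negativity lemma \cite[Lemma 3.39]{KM98} gives $Z'\geq0$. Hence $\psi\geq f$.
\end{proof}

\subsection{Approximation of finite-entropy metrics from above}

\begin{prop}\label{prop:approx}
Let $\phi\in\cE^{1,\NA}$ have finite entropy. There is a sequence $\psi_k\in\cH^{\NA}$, uniformly bounded above, such that
\begin{equation*}
 \psi_k\geq\phi,\qquad E^{\NA}(\psi_k)\to E^{\NA}(\phi),\qquad\limsup_{k\to\infty}M^{\NA}(\psi_k)\leq M^{\NA}(\phi).
\end{equation*}
\end{prop}
\begin{proof}
After subtracting an integer, we may assume $\phi\leq0$. Put $e:=\int(-\phi)\MA^{\NA}(\phi)<\infty$. For $k>c$ let $\e:=1/k$ and $\delta:=c\e$. By Proposition~\ref{prop:NA}(1) and monotone convergence, there are $\phi_k\in\cH^{\NA}$ decreasing to $\phi$ with
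\begin{equation*}
 \int(\phi_k-\phi)\MA^{\NA}(\phi)\leq\e^2.
\end{equation*}
Apply Lemma~\ref{lem:lc} to $\phi_k$ and $\e$. The resulting metric $\psi_k$ satisfies
\begin{equation}\label{eq:sandwich}
 \phi\leq(1-\delta)\phi\leq\psi_k\leq(1-\delta)\phi_k+\e A_X.
\end{equation}
It follows that $\psi_k\to\phi$ at every divisorial valuation. In particular, $\sup\psi_k=\psi_k(v_{\triv})$ is bounded.

We use Proposition~\ref{prop:NA}(2) three times. First, the equality on the support in Lemma~\ref{lem:lc} and $\phi_k\geq\phi$ give
\begin{equation*}
 \e H^{\NA}(\psi_k)\leq\int\bigl(\psi_k-(1-\delta)\phi\bigr)\MA^{\NA}(\psi_k)
 \leq E^{\NA}(\psi_k)-E^{\NA}((1-\delta)\phi).
\end{equation*}
Second, by \eqref{eq:sandwich},
\begin{equation}\label{eq:energy}
 0\leq E^{\NA}(\psi_k)-E^{\NA}(\phi)\leq\int(\psi_k-\phi)\MA^{\NA}(\phi)
 \leq\e^2+\delta e+\e H^{\NA}(\phi).
\end{equation}
Third, by Proposition~\ref{prop:NA}(3),
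\begin{equation*}
 E^{\NA}(\phi)-E^{\NA}((1-\delta)\phi)\leq\delta\int\phi\MA^{\NA}((1-\delta)\phi)\leq-\delta(1-\delta)^ne.
\end{equation*}
We add these inequalities, use $1-(1-\delta)^n\leq n\delta$, and divide by $\e$. The result is
\begin{equation*}
 H^{\NA}(\psi_k)\leq H^{\NA}(\phi)+\e(1+nc^2e).
\end{equation*}
By \eqref{eq:energy} we have $E^{\NA}(\psi_k)\to E^{\NA}(\phi)$. Then $R^{\NA}(\psi_k)\to R^{\NA}(\phi)$ by Proposition~\ref{prop:NA}(4), and \eqref{eq:MNA} completes the proof.
\end{proof}

\section{Completion of the proof and related results}\label{sec:conclusion}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:donaldson} shows that the supremum in \eqref{eq:main} is at most $\alpha$. Since $(X,L)$ is K-unstable, it also shows that $\alpha>0$. Let $\ell$ and $g$ be as in Proposition~\ref{prop:ray}, and put $\phi:=\ell^{\NA}$. By Proposition~\ref{prop:rays}(1),
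\begin{equation*}
 M^{\NA}(\phi)\leq-\alpha,\qquad E^{\NA}(\phi)=\int_Xg\MA(0).
\end{equation*}
In particular, $\phi$ has finite entropy. Let $\psi_k$ be given by Proposition~\ref{prop:approx}, and let $(\cX_k,\cL_k)$ be the corresponding normal ample test configurations. Then
\begin{equation}\label{eq:numerator}
 \limsup_{k\to\infty}M^{\NA}(\cX_k,\cL_k)\leq-\alpha.
\end{equation}

It remains to bound the norms. Choose an integer $C$ with $\psi_k\leq C$ for all $k$. The ray associated with the constant metric $C$ is $t\mapsto Ct$. Proposition~\ref{prop:rays}(2) therefore gives
\begin{equation*}
 tg\leq\ell_t\leq\ell_t^{\psi_k}\leq Ct\quad\text{a.e.}
\end{equation*}
Thus the initial velocity $h_k$ of $\ell^{\psi_k}$ satisfies $g\leq h_k\leq C$. By Proposition~\ref{prop:rays}(3),
\begin{equation*}
 \norm{h_k-g}_{1,0}=\int_X(h_k-g)\MA(0)=E^{\NA}(\psi_k)-E^{\NA}(\phi)\longrightarrow0.
\end{equation*}
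Since $\abs{h_k}\leq\abs g+\abs C$ and $g\in L^2$, the convergence also holds in $L^2$. A standard deviation is at most the $L^2$-norm, so
\begin{equation}\label{eq:denominator}
 \limsup_{k\to\infty}\norm{(\cX_k,\cL_k)}_2\leq\lim_{k\to\infty}\norm{h_k}_{2,0}=\norm g_{2,0}\leq1.
\end{equation}
By \eqref{eq:donaldson} and \eqref{eq:numerator}, these norms are non-zero for large $k$. Combining \eqref{eq:numerator} and \eqref{eq:denominator}, we obtain
\begin{equation*}
 \liminf_{k\to\infty}\frac{-M^{\NA}(\cX_k,\cL_k)}{\norm{(\cX_k,\cL_k)}_2}\geq\alpha,
\end{equation*}
which proves \eqref{eq:main}.
\end{proof}

\subsection{Related results}

\begin{rem}
K-instability was used only to ensure $\alpha>0$. The proof therefore also shows that $(X,L)$ is K-semistable if and only if $\inf_{\cH}\Cal=0$. For recent work on the K-semistable case, see \cite{LW26,TZ26}.
\end{rem}

\begin{rem}
The entropy $H^{\NA}$ is lower semicontinuous for the strong topology. The sequence in Proposition~\ref{prop:approx} thus satisfies $H^{\NA}(\psi_k)\to H^{\NA}(\phi)$. This gives another proof of the Boucksom--Jonsson regularization conjecture \cite[Conjecture 1.8]{Li22}, first established by Trusiani \cite{Tru26}. It does not recover his theorem on Fujita approximations of arbitrary big models.
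\end{rem}

\end{document}
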